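\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tp}[1]{{}^{t}#1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Vector-valued forms from block triangular matrices]{Vector-valued
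automorphic forms on unitary groups from block triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Browning, \v{C}oupek, Eischen,
Frechette, Hong, Lee, and Marcil that off-diagonal derivatives of scalar-valued
automorphic forms on unitary groups restrict to sums of tensor products of
vector-valued forms. The proof treats all signatures together. It also shows
that the vanishing hypothesis in the theorem can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Differentiating a scalar-valued automorphic form across a subdomain is a useful
source of vector-valued forms. Cl\'ery and van der Geer developed this method
for Siegel modular forms \cite{CG15}, following Witt \cite{Witt}. It was
extended to unitary groups of arbitrary signature in \cite{BCE}. This note
simplifies the proof of the main theorem of \cite{BCE} in two ways:
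\begin{enumerate}
\item We obtain modularity from one product of block triangular matrices
(Lemma~\ref{lem:equiv}).
\item We express the conditions at the cusps through the group action, so that
the same lemma transfers them to the derivatives (Equation~\eqref{eq:transfer}).
\end{enumerate}

\subsection{The main result and its relationship with earlier work}
An orthogonal decomposition of a Hermitian space gives an embedding
$\U_1\times\U_2\hookrightarrow\U$ of unitary groups. Points of the symmetric
space $\HH$ of $\U$ are then block matrices
\[
\tau=\begin{bmatrix}\tau_1&x\\y&\tau_2\end{bmatrix},
\]
and the symmetric space $\HH^{(1)}\times\HH^{(2)}$ of the subgroup is the locus
$x=y=0$.

\begin{theoremA}[Summary of Theorem~\ref{thm:main}]
Let $f$ be a scalar-valued automorphic form on $\U$, and let $r\ge0$.
\begin{enumerate}
\item The restrictions of $\mathrm d_x^rf$ and $\mathrm d_y^rf$ to
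$\HH^{(1)}\times\HH^{(2)}$ are finite sums of tensor products of automorphic
forms on $\U_1$ and $\U_2$.
\item When $f$ is cuspidal, all the factors can be taken to be cuspidal.
\end{enumerate}
\end{theoremA}

This is \cite[Theorem~A]{BCE}, given there in detail as Theorem~2.15 and
Proposition~4.6. Those statements assume that the derivatives of order less than
$r$ restrict to zero, and the second is confined to quasi-split groups of equal
signature. We need neither assumption.

The proof in \cite{BCE} differentiates the transformation law of $f$ by the
higher chain rule, and uses the vanishing hypothesis to discard the lower order
terms. We instead set $y=0$ first. On that locus $\U_1\times\U_2$ acts linearly
in $x$, with a scalar automorphy factor independent of $x$, so no lower order
terms arise. At the cusps, \cite{BCE} distinguishes three cases. It uses a
different unbounded model for each, quotes Koecher's principle in each model,
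and relies on a geometric reformulation to move the operators between models.
Here one identity replaces these steps, and we prove the instance of Koecher's
principle that we use.

Special cases of modularity without a vanishing hypothesis are known. Cl\'ery
and van der Geer observed that all Taylor coefficients of a Picard modular form
along a modular curve are modular \cite[\S8]{CG13}, and Lemma~\ref{lem:equiv} is
a matrix version of their observation. Kobayashi and Pevzner studied the
equivariance of normal derivatives for symmetric pairs of rank one
\cite[\S5]{KP}. For $\U(n,n)$, under conditions on the weights, Takeda used Howe
duality to characterize the differential operators that preserve automorphy
\cite{Takeda}, extending work of Ibukiyama \cite{Ibukiyama}. Polynomials in a
single off-diagonal block satisfy his pluriharmonicity condition, so in that
range the vanishing hypothesis can also be removed by his criterion. We use none
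of these results. Our last step is Witt's argument \cite[Satz~A]{Witt}, which
\cite{BCE} also uses.

\subsection{Organization of the paper}
Section~\ref{sec:setup} fixes definitions and states the theorem.
Section~\ref{sec:example} applies it to a form that fails the vanishing
hypothesis. Section~\ref{sec:proof} contains the proof. We do not revisit the
Schottky form computation or the algebraic geometry in \cite{BCE}.

\section{Automorphic forms and differential operators}\label{sec:setup}

\subsection{Unitary groups and automorphy factors}
Let $K\subset\CC$ be an imaginary quadratic field. Let $V$ be a $K$-vector space
with a nondegenerate Hermitian pairing of signature $(m,n)$, and let $\U$ be its
unitary group over $\QQ$. Write $M^*=\tp{\overline M}$. We choose a basis of
$V\otimes_\QQ\RR$ in which $\ip vw=w^*Jv$, in one of the two ways allowed in
\cite{BCE}:
\begin{itemize}
\item[(UB)] $J=\operatorname{diag}(1_m,-1_n)$.
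\item[(UT)] $m=n$, the basis lies in $V$, and
$J=\delta\left[\begin{smallmatrix}0&-1_n\\1_n&0\end{smallmatrix}\right]$ with
$\delta=i|\delta|\in K^\times$.
\end{itemize}
In both cases the symmetric space is
\[
\HH=\{\tau\in\Mat_{m\times n}(\CC): Z_\tau^*JZ_\tau<0\},\qquad
Z_\tau=\begin{bmatrix}\tau\\1_n\end{bmatrix}.
\]
For $\gamma=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]\in\U(\RR)$,
put $\gamma\tau=(A\tau+B)(C\tau+D)^{-1}$ and
\[
\mu_\gamma(\tau)=C\tau+D,\qquad
\lambda_\gamma(\tau)=
\begin{cases}
\overline B\,\tp\tau+\overline A&\text{in case (UB)},\\
\overline C\,\tp\tau+\overline D&\text{in case (UT)}.
\end{cases}
\]
These factors satisfy the standard identity
\begin{equation}\label{eq:factor}
\begin{bmatrix}1&-\gamma\tau\\0&1\end{bmatrix}\gamma
\begin{bmatrix}1&\tau\\0&1\end{bmatrix}
=\begin{bmatrix}A-(\gamma\tau)C&0\\C&C\tau+D\end{bmatrix}
=\begin{bmatrix}\tp\lambda_\gamma(\tau)^{-1}&0\\C&\mu_\gamma(\tau)\end{bmatrix}.
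\end{equation}
Indeed, $[1,-\tau]\gamma^{-1}$ annihilates $Z_{\gamma\tau}$, and its first block
is $\tp\lambda_\gamma(\tau)$ because $\gamma^{-1}=J^{-1}\gamma^*J$. Hence
$[1,-\tau]=\tp\lambda_\gamma(\tau)[1,-\gamma\tau]\gamma$, and comparing first
blocks gives \eqref{eq:factor}.

By \eqref{eq:factor}, both factors are cocycles. So for a finite-dimensional
algebraic representation $(\rho,W)$ of $\GL_m(\CC)\times\GL_n(\CC)$, the formula
\[
(f|\gamma)(\tau)=\rho(\lambda_\gamma(\tau),\mu_\gamma(\tau))^{-1}f(\gamma\tau)
\]
defines a right action of $\U(\RR)$ on holomorphic maps $f:\HH\to W$.

\subsection{Automorphic forms and cusp forms}
Let $\Gamma\subset\U(\QQ)$ be a congruence subgroup. An isotropic vector
$e\in V$, always taken to be nonzero, defines a one-parameter subgroup of
$\U(\RR)$:
\[
n_e(t):v\longmapsto v+it\ip ve e\qquad(t\in\RR).
\]
It is unipotent and defined over $\QQ$, so $n_e(p)\in\Gamma$ for some $p>0$. A
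$\Gamma$-invariant $f$ therefore has Fourier coefficients
\[
f_{e,\nu}=\frac1p\int_0^p\bigl(f|n_e(t)\bigr)\exp(-i\nu t)\,dt,
\qquad \nu\in\tfrac{2\pi}p\ZZ.
\]
These are functions on $\HH$, and the nonzero ones do not depend on the choice
of $p$.

\begin{definition}\label{def:forms}
The space $M_\rho(\Gamma)$ of \emph{automorphic forms} consists of the
$\Gamma$-invariant holomorphic maps $f:\HH\to W$, subject when $\dim V=2$ to the
condition that $f_{e,\nu}=0$ for all isotropic $e\in V$ and all $\nu<0$. The
subspace $S_\rho(\Gamma)$ of \emph{cusp forms} is defined, in every dimension,
by $f_{e,\nu}=0$ for all isotropic $e\in V$ and all $\nu\le0$. We write $(k,l)$
for the weight $\det^k\boxtimes\det^l$.
\end{definition}

\begin{remark}
This agrees with the definitions in \cite{BCE}. A plane contains an isotropic
vector exactly when its group is quasi-split of signature $(1,1)$, which is when
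\cite{BCE} imposes holomorphicity at the cusps. That condition and cuspidality
are phrased there in case (UT), using the expansions
\[
(f|\beta)(\tau)=\sum_hc_\beta(h)\exp(2\pi i\tr(h\tau)),\qquad\beta\in\U(\QQ),
\]
over Hermitian $h\in\Mat_{n\times n}(K)$. The $h$ that occur must be positive
semidefinite, respectively positive definite. By Witt's extension theorem, every
isotropic vector is of the form $e=\beta(v,0)$ with $0\ne v\in K^n$; for $n=1$
one can take $\beta\in\SL_2(\QQ)$. Then $\beta^{-1}n_e(t)\beta$ is translation
by $|\delta|t\,vv^*$, so $f_{e,\nu}|\beta$ is the subseries over those $h$ with
$2\pi|\delta|\,v^*hv=\nu$. The conditions match because a Hermitian form over
$K$ can be diagonalized over $K$. Finally, \eqref{eq:factor} also attaches
automorphy factors to a change of basis between (UT) and (UB). By the cocycle
relation, the resulting identification of functions respects the action of
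$\U(\RR)$, and hence Definition~\ref{def:forms}.
\end{remark}

The proof quotes two standard facts. First, $M_\rho(\Gamma)$ is
finite-dimensional, since at neat level its elements are sections of a coherent
sheaf on a compact variety (see, e.g., \cite{Lan}). This is used in the same way
in \cite{BCE}. Second, $(\Gamma\cap N(\QQ))\backslash N(\RR)$ is compact for
every unipotent $\QQ$-subgroup $N\subset\U$ \cite[Chapter~4]{PR}.

\subsection{The construction}
Let $V=V_1\oplus V_2$ be an orthogonal decomposition into nonzero subspaces of
signatures $(m_j,n_j)$, with groups $\U_j$ and symmetric spaces $\HH^{(j)}$.
Definite summands are allowed, in which case some matrices below are empty. Let
$\Gamma_j\subset\U_j(\QQ)$ be congruence subgroups with
$\Gamma_1\times\Gamma_2\subset\Gamma$. We use coordinates of the same type for
all three groups. We order the basis so that, for
$\gamma_j=\left[\begin{smallmatrix}a_j&b_j\\c_j&d_j\end{smallmatrix}\right]$,
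the element $(\gamma_1,\gamma_2)\in\U(\RR)$ has blocks
$A=\operatorname{diag}(a_1,a_2),\dots,D=\operatorname{diag}(d_1,d_2)$.

Let $\mathcal P_r$ be the space of homogeneous polynomials of degree $r$ in
$x\in\Mat_{m_1\times n_2}(\CC)$. The group $\GL_{m_1}(\CC)\times\GL_{n_2}(\CC)$
acts on it by $((a,b)P)(x)=P(\tp a\,x\,b)$. Cauchy's formula
\cite[Exercise~6.11]{FH} decomposes it in terms of Schur functors:
\[
\mathcal P_r\cong\bigoplus_{\kappa\vdash r}
\Sch^\kappa(\CC^{m_1})\boxtimes\Sch^\kappa(\CC^{n_2}).
\]
For holomorphic $f:\HH\to\CC$, the Taylor expansion near $x=0$,
\begin{equation}\label{eq:taylor}
f\left(\begin{bmatrix}\tau_1&x\\0&\tau_2\end{bmatrix}\right)
=\sum_{r\ge0}\frac1{r!}\,(\DD_x^rf)(\tau_1,\tau_2)(x),
\end{equation}
defines holomorphic maps $\DD_x^rf:\HH^{(1)}\times\HH^{(2)}\to\mathcal P_r$. Let
$\DD_x^\kappa f$ be the $\kappa$-component of $\DD_x^rf$. When symmetric
multilinear forms are viewed as polynomials, this is the form
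$\mathrm d^r_{x,\kappa}f|_{\HH^{(1)}\times\HH^{(2)}}$ of \cite{BCE}. Exchanging
$V_1$ and $V_2$ exchanges the blocks $x$ and $y$, and so defines
$\DD_y^\kappa f$. The weights that occur are the following representations of
$\GL_{m_j}(\CC)\times\GL_{n_j}(\CC)$:
\[
\rho_j^{+}=\bigl({\det}^k\otimes\Sch^\kappa(\CC^{m_j})\bigr)\boxtimes{\det}^l,
\qquad
\rho_j^{-}={\det}^k\boxtimes\bigl({\det}^l\otimes\Sch^\kappa(\CC^{n_j})\bigr).
\]

\begin{theorem}\label{thm:main}
Let $k,l\in\ZZ$ and $f\in M_{(k,l)}(\Gamma)$. For every $r\ge0$ and every
partition $\kappa$ of $r$,
\[
\DD_x^\kappa f\in M_{\rho_1^+}(\Gamma_1)\otimes M_{\rho_2^-}(\Gamma_2),\qquad
\DD_y^\kappa f\in M_{\rho_1^-}(\Gamma_1)\otimes M_{\rho_2^+}(\Gamma_2).
\]
If $f\in S_{(k,l)}(\Gamma)$, the same holds with $S$ in place of $M$.
\end{theorem}

\section{Example: a theta series with nonzero restriction}\label{sec:example}

Let $K=\QQ(i)$, and give $\Lambda=E_8\otimes\ZZ[i]$ the Hermitian pairing
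$(\cdot,\cdot)$ extending that of $E_8$. In case (UT) with $n_1=n_2=1$, the
series
\[
\Theta(\tau)=\sum_{v,w\in\Lambda}
\exp\bigl(\pi i\,[(v,v)\tau_1+(v,w)x+(w,v)y+(w,w)\tau_2]\bigr)
\]
has weight $(0,8)$ and full level \cite{HK}. Its restriction to $x=y=0$ has
constant term $1$, so the vanishing hypothesis fails for every $r>0$. By
Theorem~\ref{thm:main},
\[
\frac{\partial^4\Theta}{\partial x^4}\Big|_{x=y=0}
=\pi^4\sum_{v,w}(v,w)^4q_1^{(v,v)/2}q_2^{(w,w)/2},\qquad q_j=\exp(2\pi i\tau_j),
\]
is nevertheless modular of weight $12$ for $\SL_2(\ZZ)$ in each variable. It is
divisible by $q_1q_2$, so it is a multiple of $\Delta(\tau_1)\Delta(\tau_2)$.
The vectors of norm $2$ in $\Lambda$ are $\alpha$ and $i\alpha$, where $\alpha$
is one of the $240$ roots of $E_8$. Each root has inner product $\pm2$ with $2$
roots, $\pm1$ with $112$ roots, and $0$ with the rest. The multiple is therefore
$4\cdot240\cdot(2\cdot2^4+112)\,\pi^4=138240\,\pi^4$.

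\section{Proof of the main result}\label{sec:proof}

By the symmetry between $V_1$ and $V_2$, it suffices to treat
$\DD=\DD_x^\kappa$. Let $W_1$ and $W_2$ be the spaces of $\rho_1^+$ and
$\rho_2^-$. The group $\U_1(\RR)\times\U_2(\RR)$ acts on maps
$\HH^{(1)}\times\HH^{(2)}\to W_1\otimes W_2$, with weight $\rho_1^+$ in the
first variable and $\rho_2^-$ in the second.

\subsection{Modularity}

\begin{lemma}\label{lem:equiv}
For every holomorphic $f:\HH\to\CC$ and every
$\gamma=(\gamma_1,\gamma_2)\in\U_1(\RR)\times\U_2(\RR)$, acting on $f$ with
weight $(k,l)$, we have $\DD(f|\gamma)=(\DD f)|\gamma$.
\end{lemma}

\begin{proof}
Put $\lambda_j=\lambda_{\gamma_j}(\tau_j)$ and $\mu_j=\mu_{\gamma_j}(\tau_j)$.
At $\tau=\left[\begin{smallmatrix}\tau_1&x\\0&\tau_2\end{smallmatrix}\right]$,
the matrices $\lambda_\gamma(\tau)$ and $\mu_\gamma(\tau)$ are block triangular,
with diagonal blocks $\lambda_1,\lambda_2$ and $\mu_1,\mu_2$. Moreover,
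\[
\gamma\tau=
\begin{bmatrix}a_1\tau_1+b_1&a_1x\\0&a_2\tau_2+b_2\end{bmatrix}
\begin{bmatrix}\mu_1&c_1x\\0&\mu_2\end{bmatrix}^{-1}
=\begin{bmatrix}\gamma_1\tau_1&(a_1-(\gamma_1\tau_1)c_1)\,x\,\mu_2^{-1}\\
0&\gamma_2\tau_2\end{bmatrix},
\]
and $a_1-(\gamma_1\tau_1)c_1=\tp\lambda_1^{-1}$ by \eqref{eq:factor}. Hence
\[
(f|\gamma)(\tau)=(\det\lambda_1\det\lambda_2)^{-k}(\det\mu_1\det\mu_2)^{-l}\,
f\left(\begin{bmatrix}\gamma_1\tau_1&\tp\lambda_1^{-1}x\,\mu_2^{-1}\\
0&\gamma_2\tau_2\end{bmatrix}\right).
\]
Expand both sides by \eqref{eq:taylor} and compare the terms of degree $r$ in
$x$. The substitution $x\mapsto\tp\lambda_1^{-1}x\,\mu_2^{-1}$ is the action of
$(\lambda_1,\mu_2)^{-1}$ on $\mathcal P_r$, so taking $\kappa$-components gives
the lemma.
\end{proof}

\subsection{Holomorphicity at cusps and decomposition into tensors}
The next lemma is a form of Koecher's principle. It is not new, but we include a
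proof so that no auxiliary model of $\HH$ is needed. The idea is the classical
one that a theta function of negative index vanishes by Liouville's theorem.

\begin{lemma}\label{lem:koecher}
If $\dim V\ge3$ and $f\in M_{(k,l)}(\Gamma)$, then $f_{e,\nu}=0$ for all
isotropic $e\in V$ and all $\nu<0$.
\end{lemma}

\begin{proof}
Each matrix in $\Omega=\{Z\in\Mat_{(m+n)\times n}(\CC):Z^*JZ<0\}$ is uniquely
$Z_\tau b$ with $\tau\in\HH$ and $b\in\GL_n(\CC)$. Define a holomorphic function
on $\Omega$ by $F(Z_\tau b)=(\det b)^{-k-l}f(\tau)$. If $\gamma\in\U(\RR)$ has
determinant $1$, then $\det\lambda_\gamma=\det\mu_\gamma$ by \eqref{eq:factor},
so $F(\gamma Z_\tau)=(f|\gamma)(\tau)$.

Fix $\tau$, and let $L$ be the column span of $Z_\tau$. One of the definite
spaces $L^\perp$ and $L$ has dimension at least $2$, so it contains a vector
$w\perp e$ with $\ip ww=\pm1$. Define operators $T=\ip\cdot e\,e$ and
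\[
(X,Y)=\begin{cases}
(\ip\cdot e\,w,\ \ip\cdot w\,e)&\text{if }w\in L^\perp,\\
(\ip\cdot w\,e,\ \ip\cdot e\,w)&\text{if }w\in L.
\end{cases}
\]
Then $X$ and $Y$ are mutually adjoint, have square zero, and commute with $T$.
Also $YX-XY=T$ and $YL\subset L$. For $s\in\CC$ and $t\in\RR$, it follows that
\[
u:=\exp(itT+sX-\bar sY)=\exp(izT+sX)\exp(-\bar sY),\qquad z=t+i|s|^2/2.
\]
This element lies in $N(\RR)$, where $N\subset\U$ is the unipotent
$\QQ$-subgroup acting trivially on $e$ and on $e^\perp/Ke$. Since
$\exp(-\bar sY)$ acts on $L$ with determinant $1$, the function
\[
\psi(s,z)=F\bigl(\exp(izT+sX)Z_\tau\bigr)
\]
is defined when $\im z=|s|^2/2$, and there it equals $(f|u)(\tau)$. Compactness
of $(\Gamma\cap N(\QQ))\backslash N(\RR)$ thus gives a constant $C_0$ with
$|\psi(s,z)|\le C_0$ whenever $\im z=|s|^2/2$.

For $\sigma\ge0$, the operator $\exp(-\sigma T)$ lowers $\ip vv$ by
$2\sigma|\ip ve|^2$, so it preserves $\Omega$. Hence $\psi$ is holomorphic on a
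neighborhood of the region $\im z\ge|s|^2/2$. It has period $p$ in $z$, because
$\exp(ipT)=n_e(p)\in\Gamma$. By Cauchy's theorem,
\[
a(s)=\frac1p\int_{i\sigma}^{i\sigma+p}\psi(s,z)\exp(-i\nu z)\,dz
\]
is independent of $\sigma\ge|s|^2/2$, and so it is an entire function of $s$.
Taking $\sigma=|s|^2/2$ gives $|a(s)|\le C_0\exp(\nu|s|^2/2)$. For $\nu<0$,
Liouville's theorem forces $a=0$. In particular, $f_{e,\nu}(\tau)=a(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E_1=M_{\rho_1^+}(\Gamma_1)$ and $E_2=M_{\rho_2^-}(\Gamma_2)$, or their
subspaces of cusp forms if $f$ is cuspidal. For $\tau_2\in\HH^{(2)}$ and
$\ell\in W_2^\vee$, consider the slice $g=(1\otimes\ell)(\DD f)(\cdot,\tau_2)$.
It is holomorphic, and it is $\Gamma_1$-invariant by Lemma~\ref{lem:equiv}.

Suppose that $e\in V_1$ is isotropic. Then $\dim V\ge3$, and the element
$n_e(t)$ of $\U(\RR)$ is $(n_e(t),1)\in\U_1(\RR)\times\U_2(\RR)$. Choose $p$
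with $n_e(p)\in\Gamma_1$. Lemma~\ref{lem:equiv} and differentiation under the
integral sign give
\begin{equation}\label{eq:transfer}
g_{e,\nu}=(1\otimes\ell)\bigl(\DD(f_{e,\nu})\bigr)(\cdot,\tau_2).
\end{equation}
The right side vanishes for $\nu<0$ by Lemma~\ref{lem:koecher}, and also for
$\nu=0$ if $f$ is cuspidal. Thus $g\in E_1$. The same argument puts all slices
in the second variable in $E_2$.

The functionals $g\mapsto\ell(g(\xi))$, for $\xi\in\HH^{(1)}$ and
$\ell\in W_1^\vee$, separate the points of the finite-dimensional space $E_1$.
Choose pairs $(\xi_j,\ell_j)$ whose functionals form a basis of $E_1^\vee$, and
let $(g_j)$ be the dual basis of $E_1$. Then $g=\sum_j\ell_j(g(\xi_j))\,g_j$ for
every $g\in E_1$. Applying this to all slices in the first variable yields
\[
(\DD f)(\tau_1,\tau_2)
=\sum_jg_j(\tau_1)\otimes(\ell_j\otimes1)(\DD f)(\xi_j,\tau_2).
\]
The second factors are slices in the second variable, so
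$\DD f\in E_1\otimes E_2$.
\end{proof}

\begin{thebibliography}{BCE+26}

\bibitem[B\v{C}E+26]{BCE}
T.~L. Browning, P.~\v{C}oupek, E.~Eischen, C.~Frechette, S.~Hong, S.~Y. Lee, and
D.~Marcil, \emph{Constructing vector-valued automorphic forms on unitary
groups}, Doc. Math. (2026), DOI 10.4171/DM/1065. Numbering follows
arXiv:2408.05198.

\bibitem[CvdG13]{CG13}
F.~Cl\'ery and G.~van der Geer, \emph{Generators for modules of vector-valued
Picard modular forms}, Nagoya Math. J. \textbf{212} (2013), 19--57;
arXiv:1202.0131.

\bibitem[CvdG15]{CG15}
F.~Cl\'ery and G.~van der Geer, \emph{Constructing vector-valued Siegel modular
forms from scalar-valued Siegel modular forms}, Pure Appl. Math. Q. \textbf{11}
(2015), 21--47.

\bibitem[FH91]{FH}
W.~Fulton and J.~Harris, \emph{Representation theory: a first course}, Graduate
Texts in Mathematics 129, Springer, 1991.

\bibitem[HK06]{HK}
M.~Hentschel and A.~Krieg, \emph{A Hermitian analog of the Schottky form}, in
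Automorphic forms and zeta functions, World Scientific, 2006.

\bibitem[Ibu99]{Ibukiyama}
T.~Ibukiyama, \emph{On differential operators on automorphic forms and invariant
pluri-harmonic polynomials}, Comment. Math. Univ. St. Pauli \textbf{48} (1999),
103--118.

\bibitem[KP13]{KP}
T.~Kobayashi and M.~Pevzner, \emph{Differential symmetry breaking operators I,
II}, arXiv:1301.2111.

\bibitem[Lan16]{Lan}
K.-W. Lan, \emph{Higher Koecher's principle}, Math. Res. Lett. \textbf{23}
(2016), 163--199.

\bibitem[PR94]{PR}
V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory},
Academic Press, 1994.

\bibitem[Tak24]{Takeda}
N.~Takeda, \emph{Pullback formula for vector-valued Hermitian modular forms on
$\mathrm U_{n,n}$}, arXiv:2412.06532. See also \emph{Differential operators on
Hermitian modular forms on $\mathrm U(n,n)$}, arXiv:2506.18236.

\bibitem[Wit41]{Witt}
E.~Witt, \emph{Eine Identit\"at zwischen Modulformen zweiten Grades}, Abh. Math.
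Sem. Hansischen Univ. \textbf{14} (1941), 323--337.

\end{thebibliography}

\end{document}
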